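\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theorembodyfont{\rmfamily}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\gp}[3]{(#1\cdot #2)_{#3}}
\newenvironment{pf}{\noindent\textsl{Proof}:}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Computing cutpoints in finite metric spaces by single linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutpoints of the \emph{tight span} of a finite metric $D$ determine a
canonical decomposition of $D$ into blocks. Dress, Huber, Koolen, Moulton and
Spillner showed that, for a metric on $n$ points, they can be computed in
$O(n^3)$ time. We give a short proof of this theorem using a different
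algorithm. One run of single linkage clustering produces $4n-6$ candidates,
and each candidate is tested directly in $O(n^2)$ time. That no cutpoint is
missed follows from two applications of one identity for the Gromov product.
As a by-product, the problem reduces to a constant number of $(\min,+)$ matrix
products.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{section:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Cutting a finite metric space into blocks is a useful first step in
constructing optimal realizations \cite{HV}, in recognizing cactus metrics
\cite{HHMM}, and in locating the parts of a data set that are not tree-like
\cite{BGMNO}. The places at which to cut are found in the tight span
\cite{Isbell,Dress}. Let $D$ be a metric on a set $X$ with $n$ elements, and
write $xy$ for $D(x,y)$. The \emph{tight span} of $D$ is the subset
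\[
T(D):=\{f\in\R^X : f(x)=\max_{y\in X}\,(xy-f(y)) \text{ for all } x\in X\}
\]
of the polyhedron
\[
P(D):=\{f\in\R^X : f(x)+f(y)\ge xy \text{ for all } x,y\in X\}.
\]
It contains the set $K(D)$ of \emph{Kuratowski maps} $k_x:y\mapsto xy$,
$x\in X$. A \emph{cutpoint} is an element of $T(D)$ whose removal disconnects
$T(D)$.

Cutpoints can be recognized from a graph. For $f\in\R^X$, let $\Gamma_f$ be the
graph on $\supp(f):=\{x\in X: f(x)\ne0\}$ in which distinct vertices $x,y$ are
adjacent when $f(x)+f(y)>xy$. By work of Dress, Huber, Koolen and Moulton
\cite{DHKM:block,DHKM:compatible,DHKM:cut},
\begin{equation}
\label{eq:criterion}
f \text{ is a cutpoint}\quad\Longleftrightarrow\quad
f\in P(D)\text{ and }\Gamma_f\text{ is disconnected.}
\end{equation}
The cutpoints for which $\supp(f)=X$ and $\Gamma_f$ is a disjoint union of two
cliques merely fill out open line segments. Following \cite{DHKMS}, we discard
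them, denote the set of all other cutpoints by $cut^*(D)$, and put
$Cut^*(D):=cut^*(D)\cup K(D)$.

An algorithm for finding cutpoints appeared in \cite{DHKM:virtual}, and Hertz
and Varone \cite{HV} computed the associated decomposition in $O(n^6)$ time.
Dress, Huber, Koolen, Moulton and Spillner \cite[Theorem~4.1]{DHKMS} then proved
that $Cut^*(D)$ can be computed in $O(n^3)$ time. They insert the elements of
$X$ one by one. Along with the cutpoints, they maintain the so-called block
splits, their isolation indices, and the components and cliques of the graphs
$\Gamma_f$. Their time bound rests on a case analysis of the updates and on a
linear bound for $|Cut^*(D)|$, which they derive from the theory of block
realizations and compatible partitions.

Here we prove their theorem without these tools. We show that an element $f$ of
$Cut^*(D)\setminus K(D)$ is determined, up to two possibilities, by a single
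connected component of $\Gamma_f$, and that one run of single linkage clustering
finds such a component for every $f$ at once. This leaves so few candidates that
each can be computed and tested from scratch, and the linear bound follows by
counting them. The only fact that the proof quotes is~(\ref{eq:criterion}),
which is also the starting point of \cite{DHKMS} and serves to translate the
topological definition.

Both steps have precursors. The maps $f_Y$ below are those that
\cite[Section~2]{DHKMS} attaches to the sides of a block split, and
Lemma~\ref{lemma:side} extends a calculation made there to other splits. The idea
of running single linkage on the Gromov products at a base point (the Farris
transform) and then discarding unwanted clusters comes from the work of Berry and
Bryant on the Buneman tree \cite{BB99,BB01}. For components that are cliques,
Lemma~\ref{lemma:cluster} is an instance of the fact, used by them, that Apresjan
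clusters are single linkage clusters. The same clusters underlie Gromov's
approximating tree \cite[Section~6.1]{Gromov}; see also \cite{CM}. What we add is
that these clusters account for all of $Cut^*(D)$, including the cutpoints that
do not come from block splits.

Section~\ref{section:candidates} introduces the candidates $f_Y$. In
Section~\ref{section:key} we show that $4n-6$ of them suffice, and
Section~\ref{section:algorithm} contains the resulting algorithm and the main
theorem. We assume $n\ge2$ throughout, since $Cut^*(D)=K(D)$ for $n=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Candidate maps}
\label{section:candidates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a map $f\in\R^X$ \emph{positive} if $f(x)>0$ for all $x\in X$. Call it
\emph{essential} if it is positive, lies in $P(D)$, and $\Gamma_f$ is
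disconnected but is not a disjoint union of two cliques.

Every $f\in T(D)$ is non-negative. If $f(x)=0$, then $f\ge k_x$, and so
$f(y)\le\max_z(yz-xz)\le xy$ for all $y$, that is, $f=k_x$. Hence,
by~(\ref{eq:criterion}),
\begin{equation}
\label{eq:essential}
Cut^*(D)=K(D)\cup\{f\in\R^X: f\text{ is essential}\}.
\end{equation}

For $x,y,z\in X$ and $f\in P(D)$, define the \emph{Gromov product} and the
\emph{slack}
\[
\gp{x}{y}{z}:=\tfrac12(zx+zy-xy),\qquad s_f(x,y):=f(x)+f(y)-xy\ \ge\ 0 .
\]
If $f$ is positive, then $s_f(x,y)=0$ holds exactly when $x$ and $y$ are distinct
and non-adjacent in $\Gamma_f$. Expanding the definitions gives the identity on
which the proof rests:
\begin{equation}
\label{eq:identity}
\gp{x}{y}{z}=f(z)+\tfrac12\big(s_f(x,y)-s_f(z,x)-s_f(z,y)\big).
\end{equation}

Fix a linear order on $X$. Given a non-empty proper subset $Y$ of $X$, let $y$
and $z$ be the first elements of $Y$ and of $X\setminus Y$, respectively. Put
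$D(z|Y):=\min\{\gp{x}{x'}{z}: x,x'\in Y\}$, and define the \emph{candidate}
$f_Y\in\R^X$ by
\begin{equation}
\label{eq:candidate}
f_Y(x):=
\begin{cases}
xz-D(z|Y) & \text{if } x\in Y,\\
xy-f_Y(y) & \text{if } x\notin Y.
\end{cases}
\end{equation}

\begin{lemma}
\label{lemma:side}
Let $f\in P(D)$ be positive, and let $Y$ be a non-empty proper subset of $X$ such
that no edge of $\Gamma_f$ joins $Y$ to $X\setminus Y$. Then $f=f_Y$ if and only
if $Y$ is not a clique of $\Gamma_f$.
\end{lemma}

\begin{pf}
Put $\delta:=\frac12\min\{s_f(x,x'):x,x'\in Y\}$, so that $\delta=0$ if and only
if $Y$ is not a clique. Since $s_f$ vanishes on $Y\times(X\setminus Y)$,
identity~(\ref{eq:identity}) gives $D(z|Y)=f(z)+\delta$. Therefore
\begin{align*}
f_Y(x)&=xz-f(z)-\delta=f(x)-\delta &&\text{for } x\in Y,\\
f_Y(x)&=xy-f(y)+\delta=f(x)+\delta &&\text{for } x\notin Y.
\end{align*}
Thus $f=f_Y$ if and only if $\delta=0$.
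\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Key properties of clusters and $Cut^*(D)$}
\label{section:key}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to decide which sets $Y$ to try. Fix $r\in X$ and carry out the
following \emph{single linkage} procedure. Start with the partition of
$X\setminus\{r\}$ into singletons. While there is more than one class, choose
elements $x,y$ in different classes with $\gp{x}{y}{r}$ as large as possible,
breaking ties arbitrarily, and merge their classes. A \emph{cluster} is a set
that occurs as a class at some stage. There are $n-1$ initial classes and $n-2$
merges, so the set $\cH$ of clusters has $2n-3$ elements.

\begin{lemma}
\label{lemma:cluster}
If $f\in P(D)$ is positive, then every connected component $A$ of $\Gamma_f$ with
$r\notin A$ is a cluster.
\end{lemma}

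\begin{pf}
Let $a\in A$ and $x\in X$. As $s_f(r,a)=0$, identity~(\ref{eq:identity}) reads
\[
\gp{a}{x}{r}=f(r)+\tfrac12\big(s_f(a,x)-s_f(r,x)\big).
\]
This has two consequences.
\begin{itemize}
\item[(i)] If $\{a,x\}$ is an edge, then $x\in A$, so $s_f(r,x)=0$ and
$\gp{a}{x}{r}>f(r)$.
\item[(ii)] If $x\notin A$, then $s_f(a,x)=0$, so $\gp{a}{x}{r}\le f(r)$.
\end{itemize}
Initially, $A$ is a union of classes. Whenever $A$ is a union of two or more
classes, some edge joins two of them, because $A$ is connected. By (i), the pair
chosen next then has Gromov product greater than $f(r)$. By (ii), both or neither
of its elements lie in $A$, so $A$ is still a union of classes after the merge.
Since the procedure ends with only one class, $A$ is a single class at some
stage.
\end{pf}

\begin{cor}
\label{cor:candidates}
Every essential map equals $f_A$ or $f_{X\setminus A}$ for some $A\in\cH$.
\end{cor}

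\begin{pf}
Let $f$ be essential. The disconnected graph $\Gamma_f$ has a component $A$ with
$r\notin A$, and $A\in\cH$ by Lemma~\ref{lemma:cluster}. Since $\Gamma_f$ is not
a disjoint union of two cliques, some $Y\in\{A,X\setminus A\}$ is not a clique.
Lemma~\ref{lemma:side} gives $f=f_Y$.
\end{pf}

Of the $4n-6$ sets $A$ and $X\setminus A$, exactly $n$ are singletons, and these
cannot be the set $Y$ of this proof. So there are at most $3n-6$ essential maps,
and $|Cut^*(D)|\le 4n-6$. In particular, we recover the bound $4n-5$ of
\cite[Lemma~3.2]{DHKMS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm for listing $Cut^*(D)$}
\label{section:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The algorithm, shown in Figure~\ref{figure:algorithm}, tries all the candidates
in Corollary~\ref{cor:candidates}. As usual, an arithmetic operation or
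comparison of real numbers counts as one step.

\begin{figure}[ht]
\begin{tabbing}
XXX\= XX\= XX\= \kill
{\large\textsc{LinkageCutPoints}($D$)}\\
\rule{13cm}{0.5pt}\\
Input: \>\>\> a metric $D$ on a set $X$ with $|X|\ge2$\\
Output: \>\>\> $Cut^*(D)$\\
\rule{13cm}{0.5pt}\\
1. \> Choose $r\in X$ and compute $\cH$ by single linkage.\\
2. \> Put $C:=K(D)$.\\
3. \> \textbf{for each} $A\in\cH$ and each $Y\in\{A,X\setminus A\}$ \textbf{do}\\
4. \>\> Compute $f_Y$ from (\ref{eq:candidate}).\\
5. \>\> \textbf{if} $f_Y$ is essential and not yet in $C$, \textbf{then} add it to $C$.\\
6. \> \textbf{return} $C$.
\end{tabbing}
\caption{Computing $Cut^*(D)$ from the single linkage clusters.}
\label{figure:algorithm}
\end{figure}

For example, let $X=\{r,a,b,c,d\}$, ordered as listed, with $rd=ad=4$ and all
other distances between distinct elements equal to $2$. Then
$\gp{b}{d}{r}=\gp{c}{d}{r}=2$, while all other pairs of distinct elements of
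$X\setminus\{r\}$ have Gromov product~$1$. One run of single linkage creates
$\{b,d\}$, $\{b,c,d\}$ and $\{a,b,c,d\}$. Of the $14$ candidates, eight are
Kuratowski maps. Five, among them $f_{\{b,c,d\}}$, equal the map $(1,1,1,1,3)$,
whose graph has the components $\{r\}$, $\{a\}$ and $\{b,c,d\}$. The last is
$f_{X\setminus\{d\}}=(3,3,1,1,1)$, whose graph has the components $\{d\}$ and
$\{r,a,b,c\}$, with $b$ and $c$ non-adjacent. So $D$ has exactly two essential
maps.

\begin{theorem}
\label{theorem:main}
For every metric $D$ on $n$ points, \textsc{LinkageCutPoints}($D$) returns
$Cut^*(D)$ and runs in $O(n^3)$ time.
\end{theorem}

\begin{pf}
Line~5 adds only essential maps to $C$, and by Corollary~\ref{cor:candidates} it
adds all of them. By~(\ref{eq:essential}), the output is $Cut^*(D)$.

In Line~1, label every element with its current class. Each of the $n-2$ merges
then takes $O(n^2)$ time: scan all pairs, relabel, and record the new cluster.
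Line~2 takes $O(n^2)$ time. Lines~4 and~5 are executed $4n-6$ times, so it is
enough to see that each execution takes $O(n^2)$ time. Computing $f_Y$ requires
one minimum of at most $n^2$ Gromov products and $O(n)$ further steps. To test
whether $f_Y$ is essential, we check $O(n^2)$ inequalities, find the components
of $\Gamma_{f_Y}$ by a graph search, and check whether they are cliques. Finally,
we compare $f_Y$, entry by entry, with the $O(n)$ maps already in~$C$.
\end{pf}

To obtain $cut^*(D)$ itself, delete the Kuratowski maps that fail the
test~(\ref{eq:criterion}). This takes another $n$ graph searches, and so $O(n^3)$
time.

We end with a refinement that is not needed for the theorem. The candidates do
not depend on one another, so they can be processed together. Suppose that the
\emph{$(\min,+)$-product} $\big(\min_j(U_{ij}+V_{jk})\big)_{i,k}$ of two real
$n\times n$ matrices $U,V$ can be computed in time $M(n)$.

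\begin{cor}
\label{cor:minplus}
The set $Cut^*(D)$ can be computed in $O(M(n)+n^2\log n)$ time.
\end{cor}

\begin{pf}
If the pairs are sorted once by their Gromov products and scanned in decreasing
order, Line~1 takes $O(n^2\log n)$ time. Duplicates can be removed from $C$ at the
end, within the same bound, by sorting lexicographically.

In Line~5, we now accept $f=f_Y$ if it is positive, $s_f\ge0$ on $X\times X$, and
$s_f\le 0$ on $Y\times(X\setminus Y)$. Every essential map is accepted for the set
$Y$ found in the proof of Corollary~\ref{cor:candidates}. Conversely, if $f_Y$ is
accepted, then no edge of its graph leaves $Y$, and $Y$ is not a clique by
Lemma~\ref{lemma:side}. The graph is thus disconnected and has three pairwise
non-adjacent vertices, so $f_Y$ is essential.

For each $Y$ we therefore need three numbers: first $2D(z|Y)$, and then the
minimum of $s_f$ on $X\times X$ and the minimum of $-s_f$ on
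$Y\times(X\setminus Y)$. Each has the form
\[
\min_{x,x'\in X}\big(g(x)\pm xx'+h(x')\big),
\]
where $g$ and $h$ are $k_z$, $f$ or $-f$, modified to take a sufficiently large
value outside the range allowed for $x$ and $x'$, respectively. For each of the
three kinds of number, take the $4n-6$ maps $g$ as the rows of a matrix, and form
its $(\min,+)$-product with $\pm D$ using at most four $n\times n$ products. Then
add the appropriate $h$ to each row and take the row minima, in $O(n^2)$ further
steps.
\end{pf}

Following the subcubic algorithm of Alman and Vassilevska Williams for integer
weights \cite{AVW}, the recent preprints \cite[Section~4]{CIMY} and \cite{EZ} give
deterministic algorithms for real matrices with $M(n)=O(n^{3-\varepsilon})$, for a
small constant $\varepsilon>0$. With either of them,
Corollary~\ref{cor:minplus} yields $Cut^*(D)$ in $O(n^{3-\varepsilon})$ time.

\end{document}
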